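\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newcommand{\dist}{\mathrm{dist}}

\title{A Simple Time-, Message- and Memory-Efficient Algorithm for\\
Distributed Minimum Spanning Tree and Partwise Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distributed algorithm spends rounds, messages and local memory. Elkin and Goldenfeld \cite{EG26} recently showed that the MST and partwise aggregation problems can be solved deterministically with near-optimal use of all three. Their algorithm relies on compact tree routing, on maximal matchings in virtual trees, and on a schedule that is rebuilt after every merging phase. We give a short, self-contained proof of their theorem that uses none of these. The idea is to represent the at most $\sqrt n$ base fragments by a \emph{connected} set of as many vertices. Within this set everyone can hear everyone else, one speaker at a time, in $O(\sqrt n)$ rounds and with $O(n)$ messages. The resulting algorithm takes $O((D+\sqrt n)\log^2 n)$ rounds and sends $O(m\log n)$ messages, slightly improving both bounds of \cite{EG26}. A vertex needs $O(\log n)$ bits of memory besides its $O(\log n)$ output edges.
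\end{abstract}

\section{Introduction}

\subsection{Background and Main Results}

In the distributed minimum spanning tree (MST) problem, the vertices of a weighted network with $n$ vertices, $m$ edges and hop-diameter $D$ must find its MST by exchanging short messages. The classical algorithm of Gallager, Humblet and Spira \cite{GHS83} sends $O(m+n\log n)$ messages in $O(n\log n)$ rounds. Garay, Kutten and Peleg \cite{GKP98,KP98} brought the time down to $\tilde O(D+\sqrt n)$, at the price of more messages. Later algorithms \cite{PRS17,E17,HHW18} combine this running time with $\tilde O(m)$ messages, and both bounds are optimal up to polylogarithmic factors \cite{PR00,AGPV90,KPPRT15}.

Elkin and Goldenfeld \cite{EG26} pointed out that all these fast algorithms may store $\Omega(\sqrt n)$ bits at a single vertex. They proved that $O(\log^2 n)$ bits per vertex suffice, with the time and message bounds shown in Table~\ref{tab}. Their theorem also covers the minimum spanning forest (MSF) and partwise aggregation (PWA) problems.

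\begin{table}[h]
\centering\small
\caption{Deterministic MST algorithms. The first three memory bounds follow the analysis in \cite{EG26}.}
\label{tab}
\begin{tabular}{llll}
\toprule
Reference & Time & Messages & Memory\\
\midrule
Gallager et al.\ \cite{GHS83} & $O(n\log n)$ & $\tilde O(m)$ & $O(\log n)$\\
Kutten, Peleg \cite{KP98} & $O(D+\sqrt n\log^* n)$ & $O(m+n^{3/2})$ & $\tilde O(\sqrt n)$\\
Elkin \cite{E17} & $O((D+\sqrt n)\log n)$ & $O(m\log n+n\log n\log^* n)$ & $\tilde O(\sqrt n)$\\
Elkin, Goldenfeld \cite{EG26} & $O((D+\sqrt n)\log^2 n\log^* n)$ & $O(m\log n+n\log^2 n\log^* n)$ & $O(\log^2 n)$\\
\textbf{This paper} & $O((D+\sqrt n)\log^2 n)$ & $O(m\log n)$ & $O(\log^2 n)$\\
\bottomrule
\end{tabular}
\end{table}

The algorithm of \cite{EG26} is considerably more involved than that of \cite{E17}, which ignores memory.

\medskip\noindent
\textbf{Question:} \emph{Is this extra machinery needed in order to keep the memory small?}
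\medskip

We show that it is not. We give a simple deterministic algorithm for MST, MSF and PWA that takes $O((D+\sqrt n)\log^2 n)$ rounds, sends $O(m\log n)$ messages and uses $O(\log^2 n)$ bits per vertex (Theorem~\ref{thm:main}). This implies the main theorem of \cite{EG26}. The only outside fact used in the proof is the cut property of minimum spanning trees.

\subsection{Related Work}

\subsubsection{Memory Complexity}
The work closest to ours is \cite{EG26}. We use its model and two of its devices: packets travel up a tree on a timetable determined by depth, and a child re-sends information that its parent has no room to keep. Small memory was studied earlier for self-stabilizing MST \cite{KKM15} and for constructing routing schemes \cite{EN18}. Ben Basat et al.\ \cite{BCCHLS25} study bounded memory in the CONGEST model more generally. One of their algorithms caches the data of an overloaded vertex at its neighbors, which is similar in spirit to our approach.

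\subsubsection{Additional Related Work}
The division of the algorithm into two stages comes from \cite{GKP98,KP98}. Doubling thresholds in the first stage appear in \cite{L16}, Bor\r{u}vka phases over fixed base fragments in \cite{PRS17}, and the transition point $\max\{D,\sqrt n\}$ in \cite{E17}. Our first stage uses one coloring step of Cole and Vishkin, and their idea of cutting at local extrema of the colors \cite{CV86} (see \cite{GPS88} for trees). In the $k$-machine model, Pandurangan et al.\ \cite{PRS16} represent fragments by random proxies, and merge them along trees of logarithmic depth obtained from random ranks. The timing of our roll call is the depth-first timing that \cite{HW12,PRT12} use for all-pairs shortest paths. Routing by preorder intervals goes back to \cite{SK85}, and is also used in \cite{E17}.

\subsection{Technical Overview}

The algorithm of \cite{E17} first builds $N=O(\min\{\sqrt n,n/D\})$ shallow subtrees of the MST, called \emph{base fragments}. In each later phase, every base fragment reports one edge to the root of a BFS tree $T$. The root keeps a table with one row per base fragment, and works out the merges locally. This table does not fit in small memory.

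Elkin and Goldenfeld dispense with the table and let the fragments negotiate their merges through $T$. Since the root can serve only one fragment at a time, the base fragments of each fragment must reach it consecutively. Much of their work goes into restoring this order after each phase, and into simulating coloring and matching algorithms on the fragments.

We keep the table, and store one row at each of the first $N$ vertices in the preorder of $T$. These vertices form a subtree, which we call the \emph{core}. Sending every row to every core vertex costs only $O(N^2)=O(n)$ messages. Moreover, in $O(N)$ rounds the core vertices can speak \emph{in turn}, each after hearing all its predecessors. We call this a \emph{roll call}. A Bor\r{u}vka phase consists of two roll calls. In the first, each row retains the lightest edge reported for its fragment. In the second, each row says ``rename $x$ to $y$'', where $x$ and $y$ are the current fragment names at the ends of its edge. This contracts merge chains of any length without symmetry breaking. Each base fragment always talks to the same core vertex, so the schedule never changes.

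The first stage becomes simpler too. The target running time allows base fragments that are deeper than usual by a factor of $\log n$. With this slack, a single Cole--Vishkin step and one local rule replace 3-coloring and maximal matching. Each phase then has only $O(1)$ broadcasts, so a broadcast may use all edges of the graph, and no vertex has to remember its children.

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} fixes the model and implements standard tree operations. Section~\ref{sec:core} presents our two communication routines. Section~\ref{sec:base} builds the base fragments, and Section~\ref{sec:mst} completes the algorithm and the proof. The appendices contain two additions that go beyond \cite{EG26}: electing the root of $T$ with small memory, and storing the output in $O(\log n)$ bits per vertex.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Computational Model}

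We work in the synchronous CONGEST model on a connected graph $G=(V,E)$ with $n\ge2$. A \emph{word} is $O(\log n)$ bits, and holds an identifier, a weight or an input value. Initially a vertex knows only its unique identifier, its ports and its own input. In each round it may send $O(1)$ words over each incident edge. A message sent in round $t$ is read in round $t+1$, and may be forwarded in that same round.

As in \cite{EG26}, the read-only input and the port buffers are not charged to the memory of a vertex, and the vertex may process its ports one at a time. We use a message only in the round in which it arrives. A subgraph is output by having each of its edges recorded by at least one endpoint, and recorded edges \emph{are} charged to memory. We call a routine \emph{compact} if it uses $O(1)$ words per vertex.

\subsection{The MSF and Partwise Aggregation Problems}

In the MSF problem we are given a weighted subgraph $H=(V,E_H)$ of $G$, each edge of which is known to at least one endpoint. The goal is a minimum spanning tree of every component of $H$. The MST problem is the case $H=G$.

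In the PWA problem \cite{HHW18}, $V$ is partitioned into parts that induce connected subgraphs. Every vertex holds a value and the identifier of its part. It must learn the aggregate of the values in its part under a given commutative and associative operation on words. For this problem we let $H$ consist of the edges inside the parts, with unit weights.

In either problem, one message over an edge tells the receiver whether the edge is in $H$ and who is at its other end. We break ties between weights by the pair of endpoints, so that the minimum spanning forest $M$ of $H$ is unique. A \emph{fragment} is a subtree of $M$. It is \emph{finished} if no edge of $H$ leaves it, that is, if it spans a component of $H$. Otherwise, its \emph{MWOE} is the lightest edge of $H$ that leaves it. By the cut property, every MWOE belongs to $M$.

\subsection{Operations on Trees}

A rooted tree is stored by parent pointers only.

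\begin{Claim}\label{cl:tree}
Suppose that $V$ is partitioned into rooted trees of depth at most $h$, where $h\ge1$ is known to all vertices. A compact routine with $O(h)$ rounds and $O(m)$ messages lets every tree broadcast a word from its root, or aggregate one value per vertex and tell all its vertices the result.
\end{Claim}
\begin{proof}
To broadcast, the root sends the word to all its neighbors in $G$. A vertex that receives a word from its parent does the same, and it ignores words from other neighbors. The time of arrival tells each vertex its depth $\delta$. To aggregate, first broadcast to learn the depths. Then a vertex of depth $\delta$ acts in round $h-\delta$: it combines its value with those that have just arrived from its children, and sends the result to its parent. Finally, the root broadcasts the total.
\end{proof}

Like \cite{E17,EG26}, we start by growing a BFS tree $T$ from a vertex $r$. (If no such vertex is designated, Appendix~\ref{app:leader} elects one within our bounds.) The vertex $r$ floods the graph. Every other vertex takes as its parent a neighbor from which it first hears, and flags the copy that it sends to this neighbor, so that parents can count their children. Each vertex reports the size and height of its subtree once all its children have reported. Then $r$ broadcasts $n$, the depth $d_T\le D$ of $T$, and a common starting round. This is compact and takes $O(D)$ rounds and $O(m)$ messages. Every vertex $v$ now knows its depth $d(v)$ in $T$. All later steps have durations known to all vertices, and we count rounds from $0$ within each step.

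Order the children of each vertex of $T$ by port number. This defines a preorder on $V$. For $S\subseteq V$, the \emph{rank} of a member of $S$ is the number of members that precede it. The ranks of the members of $S$ in the subtree of $v$ form an interval $I_S(v)$, possibly empty.

\begin{Claim}\label{cl:rank}
Suppose that each vertex knows whether it belongs to $S$. A compact routine with $O(D)$ rounds and $O(m)$ messages \emph{ranks} $S$: every vertex $v$ learns $|S|$, $I_S(v)$ and, if $v\in S$, its rank.
\end{Claim}
\begin{proof}
An aggregation over $T$ gives each $v$ the number $s(v)$ of members in its subtree, as well as $|S|$. We have $I_S(v)=[a(v),a(v)+s(v))$, where $a(v)$ is the number of members that precede $v$, and $a(r)=0$. Each $v\neq r$ sends $s(v)$ to its parent $u$ again in round $2d(v)-2$. By induction on depth, $u$ knows $a(u)$ when these messages arrive. It sets a counter to $a(u)$, or to $a(u)+1$ if $u\in S$, and scans its ports in order. To each child $v$ it replies with the counter, which equals $a(v)$, and then it adds $s(v)$ to the counter. Thus $v$ learns $a(v)$ in round $2d(v)$.
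\end{proof}

We rank $V$ once, and from now on identify every vertex with its rank in $\{0,\dots,n-1\}$. This is a number of $L=\lceil\log_2 n\rceil$ bits.

\section{Performing Roll Calls and Transfers over the BFS Tree}\label{sec:core}

\subsection{The Roll Call}

Let $1\le N\le n$ be known to all vertices. The \textbf{core} is the set $C=\{0,\dots,N-1\}$. Parents precede their children in preorder, so $C$ is a subtree of $T$. In a \textbf{roll call}, every core vertex makes one announcement of $O(1)$ words. Every core vertex hears all $N$ announcements, including its own, one at a time and in the order $0,1,\dots,N-1$. In particular, an announcement may depend on all the earlier ones.

\begin{Claim}\label{cl:roll}
A roll call can be performed by a compact routine with $O(N)$ rounds and $O(N^2)$ messages.
\end{Claim}
\begin{proof}
Vertex $j$ speaks in round $t_j=3j-d(j)+1$. Its announcement is flooded over the subtree $C$ without delay, and so reaches $v\in C$ in round $t_j+\dist(j,v)<4N$, where distances are measured in $T$. In each of the first $4N$ rounds, every core vertex other than $r$ pings its parent. Hence a vertex can always see which ports lead to its children in $C$.

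The depth-first walk around $T$ first reaches $j$ after $2j-d(j)$ steps, since by then it has descended $j$ edges and climbed back over all but $d(j)$ of them. For $i<j$ this gives
\[
\dist(i,j)\le (2j-d(j))-(2i-d(i))<t_j-t_i .
\]
Therefore, for every $v\in C$,
\[
t_i+\dist(i,v)\le t_i+\dist(i,j)+\dist(j,v)<t_j+\dist(j,v).
\]
So $v$ hears $i$ strictly before it hears $j$. Taking $v=j$ shows that $j$ hears $i$ before it speaks. A vertex handles at most one announcement per round, and nothing is queued. The floods use $N(N-1)$ messages, and the pings fewer than $4N^2$.
\end{proof}

\subsection{The Transfer}

Let $A,B\subseteq V$ be ranked sets of the same size $N$. In a \textbf{transfer} from $A$ to $B$, for each $j$, the member of $A$ of rank $j$ sends a packet of $O(1)$ words to the member of $B$ of rank $j$.

\begin{Claim}\label{cl:transfer}
A transfer can be performed by a compact routine with $O(d_T+N)$ rounds and $O(d_TN)$ messages.
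\end{Claim}
\begin{proof}
Packet $j$ climbs to $r$ and then descends to its destination, never waiting on the way. It is at depth $\delta$ in round $j+d_T-\delta$ while climbing, and in round $j+d_T+\delta$ while descending. This timetable tells the source when to send and the destination when to listen. It also shows that in any round a vertex handles at most one climbing and one descending packet.

It remains to steer the descent. For every $j\in I_B(v)$, a vertex $v\ne r$ sends a request to its parent in round $j+d_T+d(v)-2$. The request arrives in exactly the round in which the parent holds the descending packet $j$, and the parent passes the packet to the requester. Since $j\in I_B(v)$ holds precisely for the vertices $v$ on the path from $r$ to the destination, the packet follows this path. Each packet costs at most $3d_T$ messages, requests included.
\end{proof}

\section{Constructing the Base Fragments}\label{sec:base}

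Let $k=\max\{d_T,\lceil\sqrt n\,\rceil\}$ and $p=\lceil\log_2 k\rceil$. The first stage of the algorithm starts from singleton fragments and runs phases $i=0,\dots,p-1$. Every fragment is a rooted tree, and its \emph{name}, known to all its vertices, is its root. We will show that at the start of phase $i$ all depths are at most $h_i=8L\cdot2^i$. Accordingly, phase $i$ applies Claim~\ref{cl:tree} with $h=h_{i+1}$.

\subsection{Description of a Single Phase}\label{sec:phase1}

\begin{enumerate}
\item \emph{Point.} Every vertex sends the name of its fragment to all its neighbors. It then scans its ports, and proposes its lightest edge of $H$ that leads to another fragment, if there is one. By aggregation, every fragment learns its size, its MWOE (if any), and the name at the other end of the MWOE. A fragment $F$ is \emph{small} if it is unfinished and has fewer than $2^{i+1}$ vertices. Each small $F$ draws an \emph{arrow} $F\to F'$ to the fragment at the other end of its MWOE.

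\item \emph{Color.} A small fragment $F$ with arrow $F\to F'$ takes the color $c(F)=2j+b$. Here $j\in\{0,\dots,L-1\}$ is the first bit position in which the names of $F$ and $F'$ differ, and $b$ is the bit of $F$'s name in that position. All other fragments take the color $2L$. An arrow $F\to F'$ is \emph{rising} if $c(F)<c(F')$, and \emph{falling} otherwise. Neighbors exchange colors, so the vertex at the tail of each arrow knows its type.

\item \emph{Cut.} A falling arrow out of $F$ is erased if some rising arrow enters $F$. To apply this rule, the tail of each rising arrow sends a signal over its edge, and every fragment finds by aggregation whether it has received a signal.

\item \emph{Merge.} Let $F\to F'$ be a surviving arrow, with edge $\{u,v\}$ and $u\in F$. The vertex $u$ records the edge, sends a token to the root of $F$ that reverses the parent pointers on its way, and takes $v$ as its parent. After $h_i+1$ rounds, the remaining roots broadcast their names.
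\end{enumerate}

\subsection{Analysis}

\begin{Claim}\label{cl:arrows}
Every small fragment is an end of a surviving arrow, and every directed walk along surviving arrows has length at most $4L$.
\end{Claim}
\begin{proof}
The arrow of a small fragment is erased only if a rising arrow enters the fragment, and rising arrows always survive. This proves the first assertion.

The ends of an arrow $F\to F'$ have different colors. Indeed, if both had the color $2j+b<2L$, then both names would have the bit $b$ in position $j$, contrary to the choice of $j$ for $F$. Hence a falling arrow strictly decreases the color. By Step 3, a rising arrow is never followed by a surviving falling one. So along a walk the colors first strictly decrease and then strictly increase. They lie in $\{0,\dots,2L\}$, which allows at most $4L$ steps.
\end{proof}

\begin{Claim}\label{cl:base}
After $i$ phases, $0\le i\le p$, every fragment has depth at most $h_i$, and every unfinished fragment has at least $2^i$ vertices.
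\end{Claim}
\begin{proof}
This is clear for $i=0$. Assume that it holds when phase $i$ starts. By Claim~\ref{cl:arrows} the surviving arrows contain no directed cycle, and at most one of them leaves each fragment. They therefore form trees directed towards sinks, and Step 4 turns each such tree into one fragment, rooted at the root of its sink. The path from a vertex to its new root crosses at most $4L$ small fragments before it enters the sink. In each of them it uses fewer than $2^{i+1}$ edges, counting the edge of the arrow. Its length is thus at most $4L\cdot2^{i+1}+h_i=h_{i+1}$.

Now consider an unfinished new fragment. If it is a single old fragment, then by Claim~\ref{cl:arrows} that fragment was not small, so it has at least $2^{i+1}$ vertices. Otherwise it contains at least two old fragments. Each is an end of an arrow, so it was unfinished and has at least $2^i$ vertices.
\end{proof}

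\section{Constructing MST via Roll Calls}\label{sec:mst}

\subsection{Assigning Proxies}

The trees built in Section~\ref{sec:base} are never changed again. By Claim~\ref{cl:base} they have depth at most $h_p=O(k\log n)$, and those with fewer than $k$ vertices are finished. We call the others \textbf{base fragments}. Their number $N$ is at most $n/k$, and so
\begin{equation}\label{eq:N}
N^2\le n\qquad\text{and}\qquad d_TN\le n .
\end{equation}
We rank the roots of the base fragments, which tells all vertices $N$. If $N=0$, the forest $M$ is complete. Otherwise we also rank the core $C=\{0,\dots,N-1\}$, and call the core vertex $j$ the \textbf{proxy} of the base fragment whose root has rank $j$. Roots and proxies communicate by transfers. By \eqref{eq:N} and Claims~\ref{cl:roll} and~\ref{cl:transfer}, a roll call or a transfer takes $O(k)$ rounds and $O(n)$ messages.

\subsection{Carrying out a Single Phase}\label{sec:phase2}

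The second stage consists of $L$ Bor\r{u}vka phases. An unfinished fragment is now a union of base fragments. It is represented only by a name, which all its vertices know and no other fragment has. A phase has four steps.

\begin{enumerate}
\item \emph{Report.} Vertices exchange names and propose edges as in Section~\ref{sec:phase1}. Every base fragment finds by aggregation the lightest edge $e$ proposed by its vertices. Its root transfers the triple $(x,e,y)$ to its proxy, where $x$ is the name of its current fragment and $y$ is the name at the other end of $e$. If there is no proposal, the triple is $(x,\infty,x)$.

\item \emph{Select.} In a roll call, every proxy announces its triple. A proxy that hears a triple with the same first entry as its own, and with a lighter edge, replaces its own triple by that one.

\item \emph{Rename.} In a second roll call, every proxy announces the triple that it holds when its turn comes. On hearing $(x,e,y)$, every proxy, including the speaker, replaces the name $x$ by $y$ in the first and last entries of its own triple.

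\item \emph{Return.} Every proxy transfers its triple $(x,e,y)$ back, and the root broadcasts it in the base fragment. Each recipient takes $x$ as the name of its fragment, and records $e$ if it proposed $e$.
\end{enumerate}

\begin{Claim}\label{cl:phase}
A phase records exactly the MWOEs of the unfinished fragments, and correctly names the fragments obtained by adding these edges. After $L$ phases the recorded edges form $M$.
\end{Claim}
\begin{proof}
The MWOE of an unfinished fragment is the lightest edge reported by its base fragments. Its triple is never replaced in Step 2, so it is announced there, and all proxies of the fragment adopt it. Hence Step 4 records exactly the MWOEs.

In Step 3 all proxies apply the same substitutions in the same order. Let $\sigma_j$ be the composition of the first $j$ of them. We show by induction that, for old names $a$ and $b$, we have $\sigma_j(a)=\sigma_j(b)$ if and only if the fragments $a$ and $b$ are connected by the edges of the first $j$ announcements. This is trivial for $j=0$. Suppose that proxy $j$ began the step with $(x,e,y)$. It speaks after hearing exactly the first $j$ announcements, so it announces $(\sigma_j(x),e,\sigma_j(y))$. The resulting substitution unites the classes at the two ends of $e$, and leaves all other classes separate. (If $e=\infty$, it does nothing.) This completes the induction, and so $\sigma_N$ names the new fragments correctly.

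Every unfinished new fragment contains at least two unfinished old ones. As $N<2^L$, no unfinished fragment remains after $L$ phases.
\end{proof}

\subsection{Solving Partwise Aggregation}\label{sec:pwa}

For PWA we run the first stage, assign proxies, and skip the second stage. Every tree aggregates the values of its vertices. A tree that is not a base fragment is finished, so it spans a whole part and already has its answer. The root of each base fragment transfers its part identifier and its aggregate to its proxy. The proxies announce these pairs in one roll call. Each proxy combines, in a separate register, the announced values that carry its own part identifier. It hears every base fragment of its part exactly once, and these base fragments partition the part. So it obtains the aggregate of the part, which is transferred back and broadcast in the base fragment.

\subsection{Analysis of Complexity}

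Building $T$ and ranking three sets takes $O(D)$ rounds and $O(m)$ messages. Each phase of either stage, and the procedure of Section~\ref{sec:pwa}, consists of $O(1)$ exchanges between neighbors, operations on trees, transfers and roll calls. Each of these costs $O(m)$ messages. There are $p+L=O(\log n)$ phases, so the total is $O(m\log n)$ messages.

The first stage takes $\sum_{i<p}O(h_{i+1})=O(k\log n)$ rounds. A phase of the second stage takes $O(h_p+k)=O(k\log n)$ rounds, and so does the procedure of Section~\ref{sec:pwa}. Recall that $k=O(D+\sqrt n)$.

Between routines, a vertex keeps $n$, $d_T$, $N$, its depth in $T$, its three ranking intervals, two parent pointers, a fragment name, a color, its proposal with its port, and $O(1)$ counters and intermediate results. A proxy also keeps one triple or pair. All routines are compact, so this is $O(\log n)$ bits in all. In addition, a vertex records at most one edge per phase, for a total of $O(\log^2 n)$ bits. For PWA no edges need to be recorded. This establishes our main result.

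\begin{theorem}\label{thm:main}
In the CONGEST model, on every connected graph with $n$ vertices, $m$ edges and hop-diameter $D$, the MST, MSF and PWA problems can be solved deterministically in $O((D+\sqrt n)\log^2 n)$ rounds, with $O(m\log n)$ messages and $O(\log^2 n)$ bits of memory per vertex. For MSF, the subgraph $H$ is read-only input. For PWA, no subgraph is stored, and $O((D+\sqrt n)\log n)$ rounds and $O(\log n)$ bits per vertex suffice.
\end{theorem}

\appendix

\section{Electing the Root with Small Memory}\label{app:leader}

Kutten et al.\ \cite{KPPRT15} elect a leader deterministically in $O(D\log n)$ rounds with $O(m\log n)$ messages. We give a compact variant of their method of growing competing trees. It needs no knowledge of $n$ or $D$.

A \emph{cell} is a rooted tree that has a \emph{level} and is named by the identifier of its root. Initially every vertex founds a cell of level $0$. On founding or joining a cell, a vertex declares the level and the name to all its neighbors, flagging the copy sent to its parent. A vertex that hears a declaration of a level above its own abandons its work at once, and joins the cell of a sender of highest level, as that sender's child. Every message carries its level, and messages below the receiver's level are ignored. In the analysis, a cell consists of all vertices that ever belonged to it. Cells of the same level are disjoint, and two of them are \emph{adjacent} if an edge joins them. Each cell $X$ performs two steps, in which a vertex reports to its parent only after all its children have reported.

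\begin{enumerate}
\item Every vertex waits until all its neighbors have declared this level. Reports then tell the root the largest name $\mu(X)$ among $X$ and its adjacent cells, and whether an adjacent cell exists. If none exists, the root is elected.
\item Otherwise $\mu(X)$ is broadcast in $X$, each vertex relaying it to all its neighbors. Every vertex waits for such a value from each neighbor. Reports then tell the root whether $\mu(X)$ and all these values equal the name of $X$. If they do, the root founds a cell of the next level.
\end{enumerate}

\begin{Claim}
This routine is compact, and elects exactly one vertex in $O(D\log n)$ rounds with $O(m\log n)$ messages.
\end{Claim}
\begin{proof}
No message of level $\ell$ reaches a vertex before the round in which its own level becomes at least $\ell$. So messages can be counted and combined on arrival, in $O(1)$ words. Each level costs $O(m)$ messages. If the root of $X$ founds a cell of the next level, then at least two cells of $X$'s level have $\mu$ equal to the name of $X$. Hence the number of cells at least halves from each level to the next, and there are at most $\log_2n+1$ levels.

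Within $D$ rounds of the first appearance of level $\ell$, every vertex has level at least $\ell$. Unless a higher level appears first, the cells of level $\ell$ therefore partition $V$, have depth at most $D$, and finish their steps in $O(D)$ further rounds. If there is just one such cell, its root is elected. Otherwise the cell with the largest name passes the test of Step 2. So every $O(D)$ rounds bring an election or a new level. Finally, as $G$ is connected, the cell of an elected root contains every vertex. It is then the only cell of its level and no higher level is ever founded, so the elected vertex is unique.
\end{proof}

\section{Storing the Output in Logarithmic Memory}\label{app:output}

In Theorem~\ref{thm:main}, only the recorded edges take more than $O(\log n)$ bits. They can be spread evenly by running the peeling procedure of Barenboim and Elkin \cite{BE10} in the core.

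\begin{Claim}
Theorem~\ref{thm:main} holds for MST and MSF with $O(\log n)$ bits per vertex, output included.
\end{Claim}
\begin{proof}
Record no edges during the phases. The edges of the first stage are already stored as parent pointers. In the second stage, tag each proposed edge with the original names of the two base fragments that it joins. When a triple $(x,e,y)$ with $x\ne y$ is announced in Step 3 of Section~\ref{sec:phase2}, the proxy of the base fragment originally named $x$ stores $e$. The name $x$ then disappears for good, so a proxy stores at most one edge. Since $M$ has no cycle, $x\ne y$ holds exactly at the first announcement of each MWOE in Step 3. The stored edges are thus the edges of $M$ between base fragments, and they form a forest on the base fragments.

Now repeat the following $L$ times. One roll call lists the stored edges. A proxy whose base fragment meets only one or two of them \emph{adopts} these edges. In a second roll call the adopters announce their original names, and the edges incident to them are removed from the stored forest. In a nonempty forest, more than half of the non-isolated nodes have degree at most $2$, so in the end every edge has been adopted. A proxy adopts only once, since its base fragment then becomes isolated.

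A transfer and a broadcast bring the adopted edges to the base fragments. There the endpoints record them, finding the ports by one exchange with their neighbors. Every vertex ends with its parent edge and at most two more. The additional cost is $O(k\log n)$ rounds and $O(m+n\log n)$ messages.
\end{proof}

\end{document}
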